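\documentclass[aps,pre,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Local transparent boundary conditions for the sine-Gordon equation:\\
Long-time accuracy for large data with logarithmic memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct transparent boundary conditions of arbitrary order for the
sine-Gordon equation which consist of finitely many explicit ordinary
differential equations. For all finite-energy data that are vacuum outside the
computational interval, $O(\ln T\,\ln(T/\varepsilon))$ auxiliary variables
reproduce the whole-line solution within $\varepsilon$ up to time $T$. An
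explicit discretization is proved to be of second order, with a constant that
is polynomial in $T$. If no standing soliton or threshold resonance is present,
$O(\ln^2(1/\varepsilon))$ variables suffice for all times. A lower bound in the
small-amplitude limit shows that the memory has the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

The sine-Gordon equation (SGE) governs fluxons in long Josephson junctions,
dislocations in crystals and torsional waves in molecular chains \cite{Cuevas}.
It is integrable \cite{AKNS,FT}, and a generic localized state splits into
kinks, breathers and radiation \cite{CLL}. A computation on a bounded interval
needs transparent boundary conditions (TBCs) which let all these waves pass.
One may instead enlarge the interval until no reflection can return before the
final time $T$, but with mesh size $h$ this takes of the order of $T/h$ extra
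grid points.

For linear waves the problem is well understood. The exact TBC is a convolution
in time, see the review \cite{Review} and, for recent work on lattices,
Ref.~\cite{Akramov}. Its kernel can be compressed into a short sum of
exponentials \cite{AGH,LS,JG}, and the complete radiation conditions of
Ref.~\cite{HW} reach a given tolerance with a number of auxiliary variables that
is logarithmic in $T$ and in the tolerance.

For the SGE two kinds of conditions are available. The first kind is
approximate. It includes Szeftel's conditions for semilinear wave equations
\cite{Szeftel}, the split conditions of Han and Zhang \cite{HanZhang}, and the
conditions of orders one to three which Sabirov, Yusupov, Ehrhardt and
Matrasulov \cite{SYEM} obtained by treating the nonlinearity as a potential. In
Ref.~\cite{SYEM} energy decay is proved for the second order condition
$\partial_tu\pm\partial_xu=0$, and accuracy is tested on a fast kink. The second
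kind is exact and is due to Zheng \cite{Zheng}, who used the
Dirichlet-to-Neumann map of Fokas \cite{Fokas}. It involves the whole history of
the boundary values. To our knowledge, no condition with finitely many auxiliary
variables has been proved to converge for the SGE, and no error bound polynomial
in $T$ is known for either kind.

Here we show that the logarithmic memory of the linear theory can be attained
for the SGE, with no restriction on the amplitude or on the soliton content. Our
condition of order $n$ has $O(n\ln T)$ real unknowns and an error of at most
$CT^\gamma4^{-n}$. Two ingredients are borrowed. Writing boundary values as
contour integrals of a Lax eigenfunction belongs to the unified transform
\cite{Fokas,FL}, and Gauss quadrature on dyadic panels is a standard way to
compress kernels \cite{JG}. The main difficulty is stability. An energy estimate
amplifies boundary errors by $e^{CT}$, which would force $n$ to be proportional
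to $T$. We add a quadratic term to the contour integral and prove that, with this
term, the amplification is polynomial.

Section~\ref{sec:tbc} derives the conditions and states the main theorem.
Section~\ref{sec:disc} gives a difference scheme and contains the stability and
convergence proofs. Section~\ref{sec:ex} treats two examples analytically, which
yield the all-time estimate and the lower bound. Section~\ref{sec:con} sums up
and lists the limitations.

\section{Transparent boundary conditions for the sine-Gordon equation}\label{sec:tbc}

The Laplace transform of the linear theory is replaced by the Lax pair, in the
following steps.
\begin{enumerate}\setlength{\itemsep}{0cm}
\item Attach the time equation of the Lax pair to each end point.
\item Express the exterior vacuum as analyticity in the spectral parameter.
\item Write the incoming wave as a contour integral.
\item Move the contour to where the time equation has no exponential growth.
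\item Replace the integral by a quadrature rule.
\end{enumerate}

We consider the real Cauchy problem
\begin{equation}\label{sg}
u_{tt}-u_{xx}+\sin u=0,\qquad u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x),\qquad x\in\mathbb R .
\end{equation}
Throughout, we assume that on each of the half-lines $x\le0$ and $x\ge L$ one has
$u_1=0$ and $u_0$ equals a constant in $2\pi\mathbb Z$, and that
\begin{equation}\label{energy}
\int_0^L\Bigl[\tfrac12u_1^2+\tfrac12(u_0')^2+1-\cos u_0\Bigr]dx\le E,
\qquad u_0\in H^1_{\rm loc}(\mathbb R).
\end{equation}
The two constants may differ. The solution is global and is a vacuum for
$x\le-t$ and for $x\ge L+t$. The variables $p=u_t+u_x$ and $q=u_t-u_x$ obey
\begin{equation}\label{char}
(\partial_t-\partial_x)p=(\partial_t+\partial_x)q=-\sin u .
\end{equation}

Let $\ee_1,\ee_2$ be the standard basis of $\mathbb C^2$, and for $z\ne0$ put
\begin{equation*}
S(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha\end{pmatrix},\quad
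\sigma=S(0),\quad \J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\lambda=\frac{z^{-1}-z}2,\quad \mu=\frac{z^{-1}+z}2 .
\end{equation*}
We use the Lax pair \cite{AKNS,FT} in the form $\Phi_x=X\Phi$, $\Phi_t=Y\Phi$ with
\begin{equation}\label{lax}
X=\tfrac14\bigl(z^{-1}\sigma+zS(u)+p\J\bigr),\qquad
Y=\tfrac14\bigl(z^{-1}\sigma-zS(u)+p\J\bigr).
\end{equation}
Since $S'=\J S=-S\J$ and $[\sigma,S(u)]=-2\sin u\,\J$, every function $u$ satisfies
\begin{equation}\label{curv}
X_t-Y_x+[X,Y]=\tfrac14(u_{tt}-u_{xx}+\sin u)\J .
\end{equation}
We use the consequences of Eq.~\eqref{curv} only in integrated form, in which
they extend by mollification to finite-energy functions with bounded
$u_{tt}-u_{xx}$. The term $p\J$ is skew-Hermitian and never contributes to the
growth of a solution.

There are two symmetries, both checked by substitution. First,
\begin{equation}\label{sym}
X(-z)=\J X(z)\J^{-1},\qquad Y(-z)=\J Y(z)\J^{-1}.
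\end{equation}
Second, let $\tilde u(x,t)=u(L-x,t)$ be the mirror image of $u$. If $\Phi$ solves
one of the Lax equations for $u$, then
\begin{equation}\label{mirror}
\tilde\Phi(L-x,t,-1/z)=S\bigl(u(x,t)/2\bigr)\,\Phi(x,t,z)
\end{equation}
solves the same equation for $\tilde u$. A tilde will always refer to the
mirrored problem.

Put $\theta=(\mu(x-L)+\lambda t)/2$. From now on $\Phi$ and $\Phi_-$ are the
solutions of the Lax pair which equal $e^{\theta\sigma}$ for $x\ge L+t$ and for
$x\le-t$, respectively. They have determinant one and are holomorphic in $z\ne0$.
Define
\begin{equation}\label{jost}
M=\Phi e^{-\theta\sigma},\qquad \psi=M\ee_2,\qquad
\phi=e^{-\theta}\Phi_-\ee_1,\qquad a(z)=\det(\phi,\psi).
\end{equation}
The Wronskian $a$ does not depend on $x$ and $t$.

\smallskip
{\bf The exact condition.}

The matrix $M$ satisfies $(\partial_t-\partial_x)M=-\frac z2(S(u)M-M\sigma)$. If
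$x+t\ge L$, the characteristic $x+t=\rm const$ starts in the vacuum, where $M=I$
and $p=0$. So $M$ is entire in $z$ there, and comparison with Eq.~\eqref{char} gives
\begin{equation}\label{taylor}
M=I+z\begin{pmatrix}*&p/2\\p/2&*\end{pmatrix}+O(z^2),\qquad x+t\ge L .
\end{equation}
At $x=L$ the vector $\psi$ is determined by the boundary values through
$\psi|_{t=0}=\ee_2$ and
\begin{equation}\label{V}
\psi_t=V(z;u,p)\psi,\qquad
V=Y+\tfrac\lambda2I=\tfrac14\bigl[z^{-1}(I+\sigma)-z(I+S(u))+p\J\bigr].
\end{equation}
Write $\langle g\rangle=\oint g(z)\,dz/(2\pi iz)$ for the zeroth Laurent
coefficient, and $\langle\langle\cdot\rangle\rangle$ for the same operation in two
variables. For $\chi=(\chi^{(1)},\chi^{(2)})^\top$ holomorphic in $z\neq0$ we set
\begin{equation}\label{F}
F[\chi]=4\langle z^{-1}\chi^{(1)}\rangle-2\langle\langle K_\chi\rangle\rangle,\qquad
K_\chi(z,\zeta)=\frac{\det(\chi(z),\chi(\zeta))}{z-\zeta}.
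\end{equation}
The singularity of $K_\chi$ at $z=\zeta$ is removable.

\begin{lemma}\label{lem:F}
Let $\psi=\psi(L,t,\cdot)$, and let $g$ be a vector function holomorphic in $z\ne0$. Then
\begin{equation}\label{Fexp}
F[\psi+g]=p(L,t)+2\langle z^{-1}\det(g,\psi)\rangle-2\langle\langle K_g\rangle\rangle .
\end{equation}
\end{lemma}

\begin{pf}
By Eq.~\eqref{taylor}, both $\langle z^{-1}\psi^{(1)}\rangle$ and
$\langle\langle K_\psi\rangle\rangle=K_\psi(0,0)$ equal $p/2$, so $F[\psi]=p$. For the
two cross terms of $K_{\psi+g}$, integrate over circles with $|z|<|\zeta|$, first in
the argument of $\psi$. The residue theorem gives
\begin{equation*}
\Bigl\langle\frac{\det(g(z),\psi(\zeta))}{z-\zeta}\Bigr\rangle_\zeta
=\frac{g^{(1)}(z)-\det(g(z),\psi(z))}{z},\qquad
\Bigl\langle\frac{\det(\psi(z),g(\zeta))}{z-\zeta}\Bigr\rangle_z=\frac{g^{(1)}(\zeta)}{\zeta}.
\end{equation*}
In Eq.~\eqref{F} the terms with $g^{(1)}$ cancel, and Eq.~\eqref{Fexp} remains.
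\end{pf}

Thus $u$ satisfies the boundary condition $u_t+u_x=F[\psi]$ at $x=L$. The simpler
formula $p=2\langle z^{-1}\psi^{(1)}\rangle$ holds as well. The quadratic term
matters once errors have created negative powers of $z$, because it makes them
evolve without growth (Step~2 in Section~\ref{sec:stab}).

\smallskip
{\bf The approximation of order $n$.}

We integrate over the circle $|z-1|=\sqrt2$. With $\omega=e^{i\pi/4}$, its upper
half is
\begin{equation}\label{circle}
z(y)=i\,\frac{\omega+y}{\omega-y},\quad -1\le y\le1,\qquad\text{and}\qquad
\re\lambda(z(y))=-\frac{2\re(y^2)}{|1+iy^2|^2}.
\end{equation}
The last formula follows from $\lambda(z(y))=-(i+y^2)/(1+iy^2)$ and holds for
complex $y$. In this parametrization
\begin{equation}\label{mean}
\langle g\rangle=\int_{-1}^1\Bigl[\kappa(y)\,g(z(y))+\overline{\kappa(y)}\,
g\bigl(\overline{z(y)}\bigr)\Bigr]dy,\qquad \kappa(y)=\frac{\omega}{\pi(1+iy^2)} .
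\end{equation}
Fix $T\ge2$ and let $k_*$ be the least integer with $4^{k_*}\ge16T$. Divide
$[-1,1]$ into the panels $[-2^{-k_*},2^{-k_*}]$ and $\pm[2^{-k},2^{1-k}]$,
$1\le k\le k_*$. The $n$-point Gauss--Legendre rule on each panel turns
Eq.~\eqref{mean} into a sum $\sum_jc_jg(z_j)$. The $(n+1)$-point rule gives a sum
$\sum_kd_kg(\zeta_k)$. Gauss nodes interlace, so $z_j\ne\zeta_k$, and we can define
\begin{equation}\label{Fn}
F_n[\chi]=4\sum_j\frac{c_j}{z_j}\chi^{(1)}(z_j)
-2\sum_{j,k}c_jd_k\frac{\det(\chi(z_j),\chi(\zeta_k))}{z_j-\zeta_k},\qquad F_\infty=F .
\end{equation}

Let $v$ solve the SGE on $0<x<L$ with the data $u_0,u_1$. At $x=L$ we impose
\begin{equation}\label{right}
v_t+v_x=\beta,\qquad \beta=F_n[\chi],\qquad
\chi_t=V\bigl(z;v(L,t),\beta\bigr)\chi,\qquad \chi|_{t=0}=\ee_2,
\end{equation}
and at $x=0$ its mirror image
\begin{equation}\label{left}
v_t-v_x=\tilde\beta,\qquad \tilde\beta=F_n[\tilde\chi],\qquad
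\tilde\chi_t=V\bigl(z;v(0,t),\tilde\beta\bigr)\tilde\chi,\qquad \tilde\chi|_{t=0}=\ee_2 .
\end{equation}
Only the values of $\chi$ at the nodes enter. We store those in the upper
half-plane and use $\chi(\bar z)=\overline{\chi(z)}$, which also makes $\beta$ real.
The number of real auxiliary variables at each end is
\begin{equation}\label{N}
N=4(2n+1)(2k_*+1)\le4(2n+1)(\log_2T+7).
\end{equation}
The nodes do not depend on the data, and $|\lambda|=1$ at all of them.

\begin{theorem}\label{thm:main}
There are constants $C,\gamma$, depending only on $L$ and $E$, with the following
property. For all $T\ge2$ and $n\ge1$ the SGE on $[0,L]$ with the conditions
\eqref{right}, \eqref{left} has a unique global finite-energy solution $v$. If
$CT^\gamma4^{-n}\le1$, then
\begin{equation}\label{mainest}
\|v-u\|_{W^{1,\infty}([0,L]\times[0,T])}\le CT^\gamma4^{-n}.
\end{equation}
Hence an error $\varepsilon\le1$ is reached with $N=O(\ln T\,\ln(T/\varepsilon))$.
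\end{theorem}

The proof is given in Sections~\ref{sec:bounds}--\ref{sec:err}.

\section{Discretization of the equation and of the boundary conditions}\label{sec:disc}

\subsection{An explicit scheme}

Let $\Delta t=\Delta x=h=L/\ell$ with $\ell$ even. We use the points
$(x_j,t_m)=(jh,mh)$ with $j+m$ even. In the interior we take the classical
characteristic scheme
\begin{equation}\label{scheme}
v_j^{m+1}=v_{j+1}^m+v_{j-1}^m-v_j^{m-1}-h^2\sin\frac{v_{j+1}^m+v_{j-1}^m}2,
\qquad 0<j<\ell,
\end{equation}
with $v_j^0=u_0(x_j)$ and
\begin{equation}\label{start}
v_j^1=\frac{v_{j+1}^0+v_{j-1}^0}2+\frac12\int_{x_{j-1}}^{x_{j+1}}u_1\,dx-\frac{h^2}2\sin u_0(x_j).
\end{equation}

\subsection{Implementation of the boundary conditions}

Set $\chi^0=\ee_2$ at all nodes. For odd $m$ compute, in this order,
\begin{equation}\label{impl}
\begin{split}
\chi^m&=\chi^{m-1}+hV\bigl(z;v_\ell^{m-1},F_n[\chi^{m-1}]\bigr)\chi^{m-1},
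\qquad \beta^m=F_n[\chi^m],\\
v_\ell^{m+1}&=v_{\ell-1}^m+h\beta^m-\tfrac12h^2\sin v_{\ell-1}^m,\\
\chi^{m+1}&=\chi^{m-1}+2hV\bigl(z;\tfrac12(v_\ell^{m-1}+v_\ell^{m+1}),\beta^m\bigr)\chi^m .
\end{split}
\end{equation}
At the left end, replace $\ell,\ell-1$ by $0,1$. No equation has to be solved, and
a boundary step costs $O(N^2)$ operations.

\begin{theorem}\label{thm:disc}
Assume in addition that $u_0',u_1\in W^{1,\infty}(\mathbb R)$. There are constants
$C,\gamma$, depending only on $L$ and these two norms, with the following property.
If $T\ge2$ is a multiple of $2h$, $CT^\gamma h\le1$ and $n\ge\log_2(1/h)$, then
\begin{equation*}
|v_j^m-u(x_j,t_m)|\le CT^\gamma h^2\qquad\text{for all grid points with }t_m\le T .
\end{equation*}
\end{theorem}

So $O(\ln T\,\ln(1/h))$ numbers replace the $T/h$ extra grid values.

\subsection{Bounds for the quadrature and for the Lax pair}\label{sec:bounds}

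Let $\Omega=\{z:\ 1/12\le|z|\le12,\ \re\lambda(z)\le1/T\}$. This set contains the unit
circle. Let $\Omega'$ be its neighborhood of radius $1/(100T)$, and put
$\|g\|=\sup_{\Omega'}|g|$. On $\Omega'$ we have $1/15\le|z|\le15$ and $\re\lambda\le C/T$.

\begin{lemma}\label{lem:quad}
On functions holomorphic in $z\ne0$, with the norm $\|\cdot\|$, the linear and the
quadratic part of $F_n$ have norms at most $CT$. They differ in norm from those of
$F$ by at most $CT4^{-n}$. The constant $C$ is absolute.
\end{lemma}

\begin{pf}
Around the midpoint of each panel take the disc whose radius is the length of the
panel. These discs lie in $|y|\le5/4$, at distance at least $1/5$ from $\pm\omega$.
So $\kappa$ is bounded on them and $1/12\le|z(y)|\le12$. On a non-central disc
$|\sin\arg y|\le2/3$, hence $\re y^2\ge0$. On the central disc $|y|^2\le1/(4T)$. By
Eq.~\eqref{circle}, $z(y)$ maps all discs into $\Omega$.

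A holomorphic function bounded by one on a disc differs on the panel by at most
$2\cdot4^{-n}$ from its Taylor polynomial of degree $2n-1$. Both Gauss rules
integrate that polynomial exactly and have positive weights. So they are bounded by
$C\sup_\Omega|g|$ and approximate $\langle g\rangle$ within $C4^{-n}\sup_\Omega|g|$.
Finally, $|K_\chi|\le CT\|\chi\|^2$ on $\Omega\times\Omega$. This is immediate for
$|z-\zeta|\ge1/(200T)$ and follows from Cauchy's estimate for $\chi'$ otherwise. Now
apply the quadrature bound in one variable at a time.
\end{pf}

The next lemma shows that a large solution changes the growth of the vacuum
propagator only by a power of time.

\begin{lemma}\label{lem:growth}
Let $U=\Phi(L,t,z)\Phi(L,s,z)^{-1}$. There are $C,\gamma$, depending only on $L$ and
$E$, such that
\begin{equation*}
|U|\le C(1+t-s)^\gamma e^{|\re\lambda|(t-s)/2},\qquad 0\le s\le t,\quad 1/15\le|z|\le15 .
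\end{equation*}
\end{lemma}

\begin{pf}
For $\re z\ge0$ the Hermitian part of $X$ has norm at most $\re\mu/2$. We have
$\phi_x=(X-\mu/2)\phi$ with $\phi=\ee_1$ on the far left, and $\psi_x=(X+\mu/2)\psi$
with $\psi=\ee_2$ on the far right. Therefore
\begin{equation}\label{one}
|\phi|\le1,\qquad|\psi|\le1\qquad\text{for all }x,t\text{ and }\re z\ge0 .
\end{equation}
The matrix $\Psi=(e^\theta\phi,e^{-\theta}\psi)$ solves the Lax pair and has
determinant $a$. Hence $aU=\Psi(L,t)\operatorname{adj}\Psi(L,s)$, whose norm is at most
$2e^{|\re\lambda|(t-s)/2}$ for $\re z\ge0$. Moreover $a(z)=\psi^{(2)}(0,0,z)$, so
$|a|\le\exp(L(|z|+|z|^{-1})/2)$ for all $z\ne0$. With $\Delta(z)=a(z)a(-z)$ and the
symmetry \eqref{sym} we obtain
\begin{equation}\label{DU}
|\Delta U|\le Ce^{|\re\lambda|(t-s)/2},\qquad 1/20\le|z|\le20 .
\end{equation}

It remains to divide by $\Delta$. Let $t=0$ and $z>0$. Then
\begin{equation*}
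\psi_x=\frac{\psi^{(1)}}{2z}\,\ee_1+\frac p4\J\psi+\frac z4(I+S(u))\psi,\qquad\psi(L)=\ee_2 .
\end{equation*}
In the norm of $L^2(0,L)$ we have $\|p\|_{L^2}\le2\sqrt E$. Young's inequality and
Eq.~\eqref{one} give $\|\psi^{(1)}\|_{L^2}\le z(\sqrt E+z\sqrt L)$, and then
$|a(z)-1|\le\frac12\sqrt E\,\|\psi^{(1)}\|_{L^2}+\frac12zL$. So $|a(z_*)|\ge1/2$ at a
point $z_*>0$ which depends only on $L$ and $E$.

The functions $a$ belonging to all admissible data thus form a normal family with no
identically vanishing limit, and so do the functions $\Delta$. Along a convergent
sequence of them, Hurwitz's theorem shows that the number of zeros in a slightly
larger annulus stabilizes, and the quotients by the corresponding monic polynomials
converge to a function without zeros. By compactness there are $C$ and an integer
$\gamma$, depending only on $L,E$, such that
\begin{equation*}
|\Delta|\ge|P|/C\qquad\text{on }1/20\le|z|\le20,
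\end{equation*}
where $P$ is a monic polynomial of degree at most $\gamma$ which depends on the data.

Given $z$, put $\delta=1/(100(1+t-s))$. Some circle around $z$ of radius at most
$\delta$ stays at distance $\delta/(2\gamma+2)$ or more from all zeros of $P$. On it
$|\Delta|\ge\delta^\gamma/C$, and $\lambda$ differs from $\lambda(z)$ by at most
$C\delta$. Equation~\eqref{DU} and the maximum principle for $U$ finish the proof.
\end{pf}

\subsection{Stability of the overall problem}\label{sec:stab}

We write $A\lesssim B$ or $A=O_T(B)$ if $|A|\le CT^\gamma B$, where $C,\gamma$ depend
only on $L,E$ and may change from line to line. In the analysis, the equation for
$\chi$ is solved for all $z\ne0$. This does not affect its values at the nodes.

\begin{proposition}\label{prop}
Let $1\le n\le\infty$ and $\tau\le T$. Let $v$ be a real finite-energy solution of
$v_{tt}-v_{xx}+\sin v=f$ on $[0,L]\times[0,\tau]$ with the data $u_0,u_1$. Suppose that
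Eqs.~\eqref{right}, \eqref{left} hold with $\beta=F_n[\chi]+r$ and
$\tilde\beta=F_n[\tilde\chi]+\tilde r$, where $f,r,\tilde r$ are bounded. Put
\begin{equation*}
\eta=4^{-n}+\|r\|_{L^\infty}+\|\tilde r\|_{L^\infty}+\int_0^\tau\|f(\cdot,t)\|_{L^\infty}dt .
\end{equation*}
If $CT^\gamma\eta\le1$, then $\|v-u\|_{W^{1,\infty}([0,L]\times[0,\tau])}\le CT^\gamma\eta$.
\end{proposition}

The case $\eta=0$ shows that the condition with $n=\infty$ is exactly transparent.

\begin{pf}
Let $\alpha(t)=F_n[\chi(t)]-p(L,t)$ and $\delta p=\beta-p(L,t)=\alpha+r$. By
Eq.~\eqref{char}, $p(L,\cdot)$ is continuous and vanishes at $t=0$. So
\begin{equation*}
D(t)=\eta+\max_{[0,L]\times[0,t]}|v-u|+\max_{[0,t]}|\alpha|+\max_{[0,t]}|\tilde\alpha|
\end{equation*}
is continuous, with $D(0)=\eta$. We shall find $\Lambda=CT^\gamma\ge1$ such that, at every time,
\begin{equation}\label{boot}
D\le1/\Lambda\quad\Longrightarrow\quad D\le\Lambda\xi,\qquad\text{where }\xi=\eta+D^2 .
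\end{equation}
Fix such a time. All estimates below refer to earlier times. A superscript $v$ marks
matrices built from $v$. We denote by $\|\cdot\|_2$ the $L^2$ norm on $|z|=1$, and by
$\Pi_\le$ and $\Pi_\ge$ the projections onto the powers $z^k$ with $k\le0$ and $k\ge0$.

\smallskip
\emph{Step 1: the boundary equations.} By Lemma~\ref{lem:growth}, the forward
propagator of Eq.~\eqref{V} is $O_T(1)$ on $\Omega'$. The coefficient in the equation
for $\chi$ differs from that in Eq.~\eqref{V} by
\begin{equation*}
\delta Y=\tfrac14\bigl[\delta p\,\J-z(S(v)-S(u))\bigr]=O_T(D).
\end{equation*}
If $\Lambda$ is large enough, Duhamel's formula and Gronwall's inequality show that the
perturbed propagator is also $O_T(1)$. Hence $\delta\chi=\chi-\psi(L,t)$ satisfies
$\|\delta\chi\|\lesssim D$. On $|z|=1$ we have $\re\lambda=0$. There $M^{\pm1}$ and the
propagator of $Y^v$ are $O_T(1)$ at $x=L$. By Eq.~\eqref{mirror} the same holds for the
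propagator of $Y^v$ at $x=0$.

\smallskip
\emph{Step 2: negative powers do not grow.} At $x=L$ put
$Z=M^{-1}\delta\chi=M^{-1}\chi-\ee_2$. Its first component is
$W=\det(\delta\chi,\psi)=\sum_kW_kz^k$. Lemmas~\ref{lem:F} and~\ref{lem:quad} give
\begin{equation}\label{dp}
\delta p=2W_1+O_T(\xi).
\end{equation}
From $M_t=YM-\frac\lambda2M\sigma$ we get
\begin{equation}\label{Z}
Z_t=\lambda W\ee_1+M^{-1}\delta Y\psi+M^{-1}\delta Y\delta\chi,\qquad Z|_{t=0}=0 .
\end{equation}
The last term is $O_T(D^2)$ on the unit circle. The middle term is entire, and its value
at $z=0$ is $-\frac14\delta p\,\ee_1$. Up to a remainder of size $O_T(\xi)$ in $\ell^2$, the
coefficients of $Z^{(2)}$ with $k\le0$ therefore have zero derivative, and
\begin{equation}\label{chain}
\dot W_k=\tfrac12(W_{k+1}-W_{k-1})\quad(k\le-1),\qquad
\dot W_0=\bigl(\tfrac12W_1-\tfrac14\delta p\bigr)-\tfrac12W_{-1}.
\end{equation}
The bracket is $O_T(\xi)$ by Eq.~\eqref{dp}. The rest of Eq.~\eqref{chain} is a closed
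skew-symmetric system for $(W_k)_{k\le0}$, which conserves the $\ell^2$ norm. Thus
\begin{equation}\label{PZ}
\|\Pi_\le Z\|_2\lesssim\xi .
\end{equation}

\smallskip
\emph{Step 3: passage to the interior.} Define $\Phi^v$ by starting from
$\Phi^v(L,0)=I$, solving the $t$-equation along $x=L$, and then solving the
$x$-equation. Let $G=\Phi^v\Phi^{-1}$. Since the data coincide, $G=I$ at $t=0$. At $x=L$,
\begin{equation*}
G-I=M\,(M^{-1}M^v-I)\,M^{-1},\qquad M^v=\Phi^ve^{-\theta\sigma}.
\end{equation*}
By Eq.~\eqref{sym}, the middle factor has the columns $\J^{-1}Z(-z)$ and $Z(z)$. For
entire matrices $A,B$ one has $\Pi_\le(AgB)=\Pi_\le(A(\Pi_\le g)B)$. So Eq.~\eqref{PZ} gives
\begin{equation}\label{neg}
\|\Pi_\le(G-I)\|_2\lesssim\xi
\end{equation}
at $x=L$. We claim that Eq.~\eqref{neg} holds for all $x\in[0,L]$.

Let $|z|=1$. The propagators of $X$ and $X^v$ within $[0,L]$ have norm at most $e^{L/2}$,
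so $\Phi^{\pm1}$ and $\Phi^v$ are $O_T(1)$. By Eq.~\eqref{curv}, the defect
$\rho=\Phi^v_t-Y^v\Phi^v$ satisfies
\begin{equation}\label{rho}
\rho_x=X^v\rho+\tfrac14f\J\Phi^v,\quad\rho(L,t)=0,\qquad\text{hence}\qquad
\int\sup_x|\rho|\,dt\lesssim\eta .
\end{equation}
Follow the line $x+t=\rm const$ backwards from a point $P$ until it meets $t=0$ or $x=L$
at $P_0$. The propagators $A$ and $A^v$ along this segment are generated by
$-\frac z2S(u)$ and $-\frac z2S(v)$. They and their inverses are entire, equal $I$ at
$z=0$, and are bounded by $e^{L/2}$ on the unit circle. By Eq.~\eqref{rho},
\begin{equation*}
G(P)-I=A^v\bigl(G(P_0)-I\bigr)A^{-1}+(A^vA^{-1}-I)+O_T(\eta).
\end{equation*}
The second term contains only positive powers of $z$. This proves the claim.

\smallskip
\emph{Step 4: the two ends together.} Steps 2 and 3 also give Eq.~\eqref{neg} for the
matrix $\tilde G$ of the mirrored problem. Its construction corresponds to solving the
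$t$-equation along $x=0$ instead of $x=L$. By Step~1 and Eq.~\eqref{rho}, this changes
$\Phi^v$ by $O_T(\eta)$. The different normalization multiplies $\Phi^v$ and $\Phi$ on the
right by the same matrix, which cancels. So Eq.~\eqref{mirror} yields
\begin{equation*}
G(x,t,z)=S(v/2)\,\tilde G(L-x,t,-1/z)\,S(u/2)+O_T(\eta),\qquad|z|=1 .
\end{equation*}
Since $S(v/2)S(u/2)=e^{(v-u)\J/2}$, it follows that
\begin{equation}\label{pos}
\bigl\|\Pi_\ge\bigl(G-e^{(v-u)\J/2}\bigr)\bigr\|_2\lesssim\xi .
\end{equation}
Equations~\eqref{neg} and \eqref{pos} together give $\|G-I\|_2\lesssim\xi$. Both control the
coefficient of $z^0$, so $e^{(v-u)\J/2}-I=O_T(\xi)$. As $|v-u|\le1$, this means
$|v-u|\lesssim\xi$. At $x=L$ we have $\delta\chi=(G-I)\psi$. Hence $W_1=O_T(\xi)$, and
$\alpha=O_T(\xi)$ by Eq.~\eqref{dp}. The same holds for $\tilde\alpha$, and
Eq.~\eqref{boot} is proved.

\smallskip
By Eq.~\eqref{boot}, $D\le1/(2\Lambda)$ implies $D\le2\Lambda\eta$. If
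$\eta<1/(4\Lambda^2)$, continuity gives $D(\tau)\le2\Lambda\eta$. Finally, $w=v-u$ satisfies
\begin{equation*}
(\partial_t\mp\partial_x)(w_t\pm w_x)=f-\sin v+\sin u,
\end{equation*}
with zero initial values and incoming boundary values bounded by $D$. Integration along
the characteristics gives $w_t,w_x=O_T(\eta)$.
\end{pf}

\subsection{Error estimates}\label{sec:err}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Given a continuous $v$ and continuous nodal values of $\chi,\tilde\chi$, compute
$\beta,\tilde\beta$. Obtain a new $v$ by solving the linear wave equation with source
$-\sin v$ along characteristics, and new nodal values by integrating $V\chi$ and
$V\tilde\chi$ in time. This map is a contraction in the maximum norm on a time interval
whose length depends only on $L$, $n$, $T$ and a bound for the nodal values. Since
$\beta\J$ is skew-Hermitian, these values are bounded by $e^{Ct}$. So the solution is
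unique and global. Proposition~\ref{prop} with $f=r=\tilde r=0$ gives
Eq.~\eqref{mainest}, and Eq.~\eqref{N} gives the count.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:disc}]
The constants in $O_T$ may now depend on the norms in the theorem. Integrating
Eq.~\eqref{char} and its $x$-derivative shows that the first and second derivatives of $u$
are $O_T(1)$. The same then holds for $p(L,t)=-\int_0^t\sin u(L+y,t-y)\,dy$.

We first extend the grid values to a function. The grid diagonals cut the strip into
diamonds of area $2h^2$ and triangles of area $h^2$. By Green's formula, the integral of
$w_{tt}-w_{xx}$ over a diamond, an initial triangle and a right boundary triangle equals,
respectively,
\begin{gather*}
2(w_j^{m+1}+w_j^{m-1}-w_{j+1}^m-w_{j-1}^m),\qquad
2w_j^1-w_{j+1}^0-w_{j-1}^0-\int_{x_{j-1}}^{x_{j+1}}w_t\,dx,\\
2(w_\ell^{m+1}-w_{\ell-1}^m)-\int_{t_{m-1}}^{t_{m+1}}(w_t+w_x)\,dt .
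\end{gather*}
Let a bar denote the mean over a cell or over its boundary edge. On the three types of
cells define the constants
\begin{equation*}
g=\sin\frac{v_{j+1}^m+v_{j-1}^m}2-\overline{\sin u},\qquad
g=\sin u_0(x_j)-\overline{\sin u},\qquad
g=\sin v_{\ell-1}^m-\sin u(x_{\ell-1},t_m),
\end{equation*}
and on the boundary edge set
\begin{equation*}
b=\beta^m-\bar p-\tfrac h2\bigl(\sin u(x_{\ell-1},t_m)-\overline{\sin u}\bigr)
=\beta^m-p(L,t_m)+O_T(h^2).
\end{equation*}
The left end is treated in the same way throughout. Let $w$ solve $w_{tt}-w_{xx}=-g$ with
zero data and $w_t+w_x=b$ at $x=L$. The three identities and
Eqs.~\eqref{scheme}--\eqref{impl} show that $v=u+w$ takes the values $v_j^m$ on the grid.
Its residual is $f=\sin v-\sin u-g$. Let $\chi(t)$ be the solution of the boundary
equation driven by $v(L,t)$ and $\beta=p+b$. We also run Eq.~\eqref{impl} for all $z\ne0$.

Suppose that, for some even $k$, we have $\|w\|_{W^{1,\infty}}\le h$ up to $t_k$, and
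$\|\chi^m-\psi(L,t_m)\|\le h$ for all even $m\le k$. This holds for $k=0$. The constants
below do not depend on $k$. Lemma~\ref{lem:quad} and Eqs.~\eqref{scheme}--\eqref{impl} show
that $b$, the grid errors and $g$ are $O_T(h)$ up to $t_{k+2}$. So
$\|w\|_{W^{1,\infty}}=O_T(h)$ up to that time, and $\sin v-\sin u$ varies by $O_T(h^2)$ on
each cell. By Taylor's formula, $f=O_T(h^2)$ except on the initial triangles, where
$f=O_T(h)$. Thus $\int\|f\|_{L^\infty}dt=O_T(h^2)$.

On each edge $(t_{m-1},t_{m+1})$, the difference $V^v-V$ is $O_T(h)$ and is constant up to
$O_T(h^2)$. Hence the exact propagator over the edge and the matrix which takes
$\chi^{m-1}$ to $\chi^{m+1}$ both equal
\begin{equation*}
I+2hV^v(t_m)+2h^2V^v(t_m)^2+O_T(h^3).
\end{equation*}
The exact propagators are $O_T(1)$ on $\Omega'$, as in Step~1. The discrete Gronwall
inequality gives $\|\chi^m-\chi(t_m)\|=O_T(h^2)$ for even $m\le k+2$, and the first line of
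Eq.~\eqref{impl} extends this to odd $m$. On each edge, therefore,
\begin{equation*}
r(t)=p(L,t)+b-F_n[\chi(t)]=\alpha(t_m)-\alpha(t)+O_T(h^2).
\end{equation*}
Now $\alpha=F_n[\chi]-F_n[\psi]+O_T(4^{-n})$. The norms of $\delta\chi$ and
$\partial_t\delta\chi$ are $O_T(h)$, so by Lemma~\ref{lem:quad} the derivative of
$F_n[\chi]-F_n[\psi]$ is $O_T(h)$. Since $4^{-n}\le h^2$, we get $r=O_T(h^2)$.

Proposition~\ref{prop} gives $\|w\|_{W^{1,\infty}}=O_T(h^2)$ up to $t_{k+2}$, and Step~1
gives $\|\chi^{k+2}-\psi(L,t_{k+2})\|=O_T(h^2)$. Both are at most $h$ if $CT^\gamma h\le1$.
This closes the induction and proves the estimate.
\end{pf}

\section{Examples}\label{sec:ex}

\subsection{Waves that leave the interval}

The zeros of $a$ in $\re z>0$ describe the kinks and breathers of the solution \cite{FT}.
Those on the unit circle belong to solitons at rest, and zeros at $z=\pm i$ are threshold
resonances. If both are absent, the dependence on $T$ can be removed.

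\begin{theorem}\label{thm:all}
Assume that $a(z)\ne0$ for $|z|=1$, $\re z\ge0$. Given $0<\varepsilon\le1/2$, put
$T=L+\varepsilon^{-2}$ and take the least $n$ for which the bound \eqref{mainest} is at
most $\varepsilon$. Use Eqs.~\eqref{right}, \eqref{left} for $t\le T$ and
$\beta=\tilde\beta=0$ afterwards. Then $N=O(\ln^2(1/\varepsilon))$ and, with $C$ depending
on the data,
\begin{equation*}
\sup_{t\ge0}\bigl(\|v-u\|_{H^1(0,L)}+\|v_t-u_t\|_{L^2(0,L)}\bigr)\le C\varepsilon .
\end{equation*}
\end{theorem}

\begin{pf}
We first show that
\begin{equation}\label{decay}
|p|+|q|+|\sin(u/2)|\le Ct^{-1/2},\qquad0\le x\le L,\quad t\ge L .
\end{equation}
This rate is known for generic data in weighted Sobolev spaces \cite{CLL}. Under our
hypotheses it follows from a trace formula in the spirit of Ref.~\cite{DT}.

Put $Q=\Phi\sigma\Phi^{-1}$ and $Q_-=\Phi_-\sigma\Phi_-^{-1}$. By Eq.~\eqref{taylor},
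$Q=\sigma+zp\J+\dots$ is entire in $z$. By Eq.~\eqref{mirror},
$Q_-=S(u)+z^{-1}q\J+\dots$ is entire in $1/z$. So the coefficients of $z$, $1$ and $1/z$ in
$Q-Q_-$ are $p\J$, $\sigma-S(u)$ and $-q\J$.

In the basis $\Psi=(\Phi_-\ee_1,\Phi\ee_2)$, the matrices of $Q$ and $Q_-$ do not depend on
$x,t$. Both are triangular with diagonal $(1,-1)$, so their difference is off-diagonal. Thus
\begin{equation*}
Q-Q_-=e^{\lambda t}B_++e^{-\lambda t}B_- .
\end{equation*}
By Eq.~\eqref{one} and the hypothesis, $B_\pm$ are holomorphic and bounded uniformly in
$x\in[0,L]$ and $t$ on the set $\re z\ge0$, $|\ln|z||\le\delta$, for some $\delta>0$. In the
integrals for the three coefficients, move the right half of the unit circle to
$z=\exp(i\vartheta\pm\delta\cos\vartheta)$, $|\vartheta|\le\pi/2$, for the term with
$B_\pm$. There $|e^{\pm\lambda t}|\le e^{-\delta t\cos^2\vartheta}$, so the integrals are
$O(t^{-1/2})$. The left half is reduced to the right half by Eq.~\eqref{sym}. This proves
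Eq.~\eqref{decay}.

For $t\le T$ the claim is Theorem~\ref{thm:main}. For $t\ge T$ the energy of $u$ in $[0,L]$
is $O(\varepsilon^2)$ by Eq.~\eqref{decay}. The energy of $v$ is $O(\varepsilon^2)$ at time
$T$, and afterwards its derivative is $-v_t(0,t)^2-v_t(L,t)^2\le0$. So each of $u$ and $v$
stays within $O(\varepsilon)$ of a vacuum in $H^1\times L^2$. By continuity in time, it is
the same vacuum for both.
\end{pf}

\subsection{Waves of small amplitude}

To first order in the amplitude, Eq.~\eqref{right} gives
$\chi^{(1)}_t=\lambda\chi^{(1)}-(zv+\beta)/4$, and Lemma~\ref{lem:F} gives
$F[\chi]=2\langle z^{-1}\chi^{(1)}\rangle$. The generating function
$e^{\lambda t}=\sum_kJ_k(t)z^{-k}$ of the Bessel functions turns the exact condition into
\begin{equation}\label{lin}
\beta=-\tfrac12J_0*v+\tfrac12J_1*\beta,\qquad\text{that is,}\qquad
\beta=-k*v,\quad\hat k(s)=\sqrt{s^2+1}-s .
\end{equation}
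This is the usual TBC of the Klein-Gordon equation. By Lemma~\ref{lem:quad}, replacing $F$
by $F_n$ changes the two Bessel kernels by $O(T4^{-n})$ on $[0,T]$. The inverse of
$1-\frac12J_1*$ has the symbol $1+\hat k^2$, and $|\hat k|\le1$ for $\re s\ge0$. So for
$\varepsilon\le1/T$ our linearized condition reproduces the map \eqref{lin} on $L^2(0,T)$
within $\varepsilon$, with $N=O(\ln T\ln(1/\varepsilon))$.

No system of ordinary differential equations with a linearization at the vacuum can do
this with a smaller order of $N$. Lower bounds of this type for rational approximation near
a branch point go back to Newman \cite{Newman} and Gonchar \cite{Gonchar}. We prove the
finite-time form needed here, which does not assume that the system is stable.

\begin{theorem}\label{thm:low}
Let $T$ exceed an absolute constant and let $e^{-\sqrt T}\le\varepsilon\le1/T$. Suppose that
the system $\dot{\mathbf y}=A\mathbf y+\mathbf bv$, $\mathbf y(0)=0\in\mathbb R^N$,
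$\beta=\mathbf c\cdot\mathbf y+dv$ satisfies
$\|\beta+k*v\|_{L^2(0,T)}\le\varepsilon\|v\|_{L^2(0,T)}$ for all $v$. Then
\begin{equation*}
2N+2\ge\frac1{3\pi^2}\,\ln\frac1\varepsilon\;\ln\frac{\sqrt T}4 .
\end{equation*}
\end{theorem}

\begin{pf}
The map from inputs supported in $(0,T/2)$ to outputs on $(T/2,T)$ factors through
$\mathbf y(T/2)$. So the operator with kernel $k(t+t')$ on $L^2(0,T/2)$ lies within
$\varepsilon$ of an operator of rank at most $N$. On $L^2(0,\infty)$ the same kernel has
norm at most $\sup|\hat k|=1$. Put $\delta=2\ln(1/\varepsilon)/T$, so that
$e^{-\delta T/2}=\varepsilon$ and $1/T\le\delta\le2/\sqrt T$. Then the Hankel operator with
kernel $e^{-\delta(t+t')}k(t+t')$ on $L^2(0,\infty)$ lies within $3\varepsilon$ of an
operator of rank at most $N$.

We use two classical theorems \cite{Peller}. By that of Adamyan, Arov and Krein, the
distance from a bounded Hankel operator to the operators of rank at most $N$ is attained at
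a Hankel operator. By that of Kronecker, the kernel of the latter has a rational Laplace
transform of degree at most $N$. Call this transform $R(s+\delta)$. Evaluating the bilinear
form of the difference on $e^{-(s-\delta)t}$ gives
\begin{equation*}
|\hat k'(s)-R'(s)|\le\frac{3\varepsilon}{2(\re s-\delta)},\qquad\re s>\delta .
\end{equation*}
Add a constant to $R$ so that $R(1+i)=\hat k(1+i)$. On the segment $s=i+r$,
$2\delta\le r\le1$, we then have $|\hat k-R|\le\frac32\varepsilon\ln T$ and
$|s^2+1|\ge1/T$. Since $T\le1/\varepsilon$ is large, the rational function
\begin{equation*}
H(s)=\frac{(R(s)+s)^2}{s^2+1}-1,\qquad\deg H\le2N+2,
\end{equation*}
satisfies $|H|\le\varepsilon^{1/3}$ on the segment.

On each circle $|s-i|=r\le1$ there is a point with $|H|\ge1$. Otherwise $1+H$ would have
winding number zero, whereas its form makes that number odd. Let
$\nu=\frac13\ln(1/\varepsilon)$, and let $g$ be $\ln|H|$ truncated to $[-\nu,0]$. For
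$2\delta\le r\le1$ the variation of $g$ around the circle is at least $2\nu$. The
Cauchy--Schwarz inequality on each circle and the substitution $w=H(s)$ give
\begin{equation*}
\int_{2\delta}^1\frac{(2\nu)^2}{2\pi r}\,dr\le\iint_{\mathbb C}|\nabla g|^2
=\deg H\iint_{e^{-\nu}<|w|<1}\frac{d^2w}{|w|^2}=2\pi\nu\deg H .
\end{equation*}
As $1/(2\delta)\ge\sqrt T/4$, this is the claim.
\end{pf}

\section{Conclusions}\label{sec:con}

The exterior of an interval can be replaced, for the SGE, by
$O(\ln T\,\ln(T/\varepsilon))$ explicit ordinary differential equations. The error bound
is uniform over all data of bounded energy that are vacuum outside the interval, and it
covers slow and standing solitons as well as radiation. The stability estimate behind it
also gives second order convergence of an explicit scheme, with a constant polynomial in $T$.

The results have the following limits. The tails of an exact kink must be cut off, and the
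comparison is with the whole-line solution for the cut-off data. The constants $C$ and
$\gamma$ come from a compactness argument and are not computed. Optimality is proved for the
small-amplitude boundary map in the range of Theorem~\ref{thm:low}. No simulations are
reported, so the values of $n$ needed in practice remain to be determined. An extension to
metric graphs would need a substitute for Lemma~\ref{lem:growth}, which uses the
integrability of the problem on the whole line.

\end{document}
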